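# Reversal and saturation of the quark mass anisotropy in an external magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the longitudinal and transverse effective masses of a dressed quark in a constant magnetic field. The rainbow gap equation is treated with all Landau levels, all Dirac structures, and the exact relation between the propagator and its inverse. For a non-negative, ultraviolet-regulated interaction of any strength and a positive current mass, the splitting $\Delta_M=M_\perp-M_\parallel$ is of second order in weak fields and saturates in strong fields. It therefore follows no single power law. Moreover, the transverse mass is not always the larger one. For a narrow interaction of strength $D$ we obtain both limits in closed form: below a current mass of $0.39\sqrt D$, the splitting is negative in weak fields and positive in strong fields. The approximate inversion formulas now in use give the wrong weak-field sign in this limit. The reversal also occurs for light quarks at weak coupling. For heavy quarks the splitting is positive at every field strength and approaches a universal curve, whose local exponent falls from 2 to 0.

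## I. Introduction

Magnetic fields at the scale of the strong interaction are produced in non-central heavy-ion collisions and may have been present in the early universe. They quantize the transverse motion of quarks and modify chiral symmetry breaking [1–3]. Their effects have been studied with effective models, lattice QCD [4] and Dyson–Schwinger equations. The last approach gives access to the momentum-dependent quark propagator, from which hadron properties are built.

The main obstacle in this approach is that the momentum-space propagator is no longer the matrix inverse of the momentum-space inverse propagator. For strong fields, Mueller, Bonnet and Fischer [5] worked in the Ritus basis with approximated form factors. Kojo and Su [6] argued that an infrared-dominated interaction gives a field-independent gap on the lowest Landau level (LLL). For weak fields, Watson and Reinhardt [7] summed the Landau levels while neglecting the level dependence of the dressing functions. We call this the local inversion.

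Using the local inversion to first order in $h=q_fB$, Ding, Gao and Schmidt [8] computed longitudinal and transverse effective masses. They found $M_\perp>M_\parallel$ throughout, and fitted the splitting by $h^{1.49}$ for up and down quarks and $h^{1.79}$ for the strange quark. More recently, Gao, Huang, Lu and Liu [9] used the local inversion with the proper-time integral left unexpanded.

Here we remove this approximation. The splitting turns out to be of second order in $h$, and the neglected terms contribute at that same order. They can change its sign. We determine the weak- and strong-field laws at arbitrary coupling, prove that the mass ordering reverses for light quarks in two opposite limits of the interaction, and prove the ordering of Ref. [8] at all fields for heavy quarks. All results are analytical.

Section II describes the propagator. Section III solves the gap equation in terms of a resolvent and derives its weak- and strong-field forms. Section IV gives the results for the masses, and Section V is a summary. Technical steps are collected in three appendices.

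## II. Quark propagator

### A. Schwinger phase

We work in Euclidean space with Hermitian Dirac matrices and the field along the 3-axis. Indices $j,k=1,2$ are transverse and $a,a'=3,4$ are longitudinal. The kinetic momenta obey $[\Pi_1,\Pi_2]=ih$.

Removing the Schwinger phase from the propagator and its inverse, and Fourier transforming, gives functions $S(p)$ and $\Gamma(p)$ [3,7]. The kernel of $e^{ix\cdot\Pi}$ is a translation multiplied by the Schwinger phase, so these functions are Weyl symbols with respect to $\Pi$. To a function $T(p)$ we associate the Weyl-ordered operator $\mathbf T(p)=T(p_\parallel,p_\perp+\Pi_\perp)$. It acts on $\mathfrak o\otimes\mathbb C^4$, where $\mathfrak o$ is the state space of one oscillator. The exact inversion is $\mathbf\Gamma\,\mathbf S=1$, or

$$
\Gamma\star S=1,\qquad \star=\exp\Big(\frac{ih}{2}\epsilon_{jk}\overleftarrow\partial_j\overrightarrow\partial_k\Big).\tag{1}
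$$

For symbols whose derivatives are all bounded uniformly in $h$, the exponential series is an asymptotic expansion of the product [10].

### B. Free propagator in a magnetic field

Let $\sigma_3=-i\gamma_1\gamma_2$ and $P_\pm=(1\pm\sigma_3)/2$. For $h>0$, the operator $(\gamma\cdot\Pi_\perp)^2=\Pi_\perp^2-h\sigma_3$ has eigenvalues $2nh$, and the LLL has spin $+$. With $t=\tanh\tau h$, the free propagator is [11]

$$
S_f(p)=\int_0^\infty d\tau\,e^{-\tau(m^2+p_\parallel^2)-tp_\perp^2/h}\Big[(m-i\gamma\cdot p_\parallel)(1+\sigma_3t)-i\gamma\cdot p_\perp(1-t^2)\Big].\tag{2}
$$

We write the vector part of any propagator as $-i\gamma\cdot v(p)$. For Eq. (2), its first correction is [12]

$$
\delta v=2h^2\left[\frac{p\,p_\perp^2}{(p^2+m^2)^4}-\frac{p_\perp}{(p^2+m^2)^3}\right].\tag{3}
$$

### C. Dressed inverse propagator in a magnetic field

Following Ref. [8], we decompose

$$
\Gamma=\mathbb S+i\gamma\cdot p_\parallel\mathbb V_\parallel+i\gamma\cdot p_\perp\mathbb V_\perp+\text{axial-vector and tensor terms}.\tag{4}
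$$

We place no restriction on the last terms. In particular, we keep the structure $\sigma_3\,\gamma\cdot p_\parallel\,\gamma\cdot p_\perp$, which was identified and dropped in Ref. [7] and is absent from Refs. [8,9].

From now on $\mathbb S$ and $\mathbb V_{\parallel,\perp}$ denote values at $p=0$. The effective masses and their splitting are

$$
M_{\parallel,\perp}=\frac{\mathbb S}{\mathbb V_{\parallel,\perp}},\qquad
\Delta_M=M_\perp-M_\parallel=\frac{\mathbb S\,(\mathbb V_\parallel-\mathbb V_\perp)}{\mathbb V_\parallel\mathbb V_\perp}.\tag{5}
$$

A rotation by $\pi$ in the $(2,3)$ plane reverses $h$ and leaves $\mathbb S$ and $\mathbb V_{\parallel,\perp}$ unchanged. They are therefore even in $h$.

## III. The gap equation

### A. Interaction

With a field-independent Landau-gauge gluon, the rainbow equation is $\Gamma=m+i\gamma\cdot p+\Sigma$, where

$$
\Sigma(p)=\frac{2D}{3}\Big\langle(\delta_{\mu\nu}-\hat q_\mu\hat q_\nu)\,\gamma_\mu S(p-\omega q)\gamma_\nu\Big\rangle.\tag{6}
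$$

The brackets denote an average over a rotation-invariant probability distribution of $q$. It is related to the gluon function $\mathcal G$ by

$$
\frac{2D}{3}\langle f(\omega q)\rangle=C_F\int\frac{d^4q}{(2\pi)^4}\,\mathcal G(q^2)f(q).
$$

We assume $m>0$, $\mathcal G\ge0$, $D<\infty$ and $\langle q^2\rangle<\infty$. The distribution is held fixed when $D$ and $\omega$ are varied.

The infrared interaction $\mathcal G=8\pi^2D\omega^{-4}e^{-q^2/\omega^2}$ [13] used in Ref. [8] corresponds to the distribution $\pi^{-2}e^{-q^2}$, with the same $D$ and $\omega$. The perturbative tail is covered if the gluon momentum is cut off. In that case $m$ is the bare mass, and $Z_2$ can be absorbed into $S$ and cancels from Eq. (5). The limit $\omega=0$ is the Munczek–Nemirovsky model [14].

Taking traces of Eq. (6) gives

$$
\mathbb S=m+2D\big\langle\tfrac14\operatorname{tr}S(-\omega q)\big\rangle,\tag{7}
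$$

$$
\mathbb V_\parallel=1+\frac D3\big\langle(\delta_{a\nu}+2\hat q_a\hat q_\nu)\,\partial_av_\nu(-\omega q)\big\rangle.\tag{8}
$$

The expression for $\mathbb V_\perp$ is Eq. (8) with the summed index $a$ replaced by $j$.

### B. Solution as a resolvent

Rainbow diagrams are generated by fields on the full, unsymmetrized Fock space [15–17]. We use this known representation in the frame of Lee, Low and Pines [18].

Let $\mathcal F$ be the space of ordered strings of gluons, each with a momentum $q$ and one of three transverse polarizations $e_\lambda(q)$. The one-gluon norm is defined by the average above. Let $\Omega$ be the empty string and $K$ the total gluon momentum. The operator $\ell$ adds a gluon to the front of a string and multiplies by $\gamma\cdot e_\lambda(q)$, so that $\ell^\dagger\ell=3$. Define

$$
\begin{aligned}
\mathbf H(p)&=\gamma\cdot(p+\Pi_\perp-\omega K)+X,\qquad X=\sqrt{2D/3}\,(\ell+\ell^\dagger),\\
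\mathbf R(p)&=[m+i\mathbf H(p)]^{-1},\qquad \mathbf S(p)=\langle\Omega|\mathbf R(p)|\Omega\rangle.
\end{aligned}\tag{9}
$$

Since $X$ is bounded, $\mathbf H$ is self-adjoint.

On non-empty strings the oldest gluon is a spectator. If its momentum is $q$, the compression of $\mathbf H(p)$ to these strings acts as $\mathbf H(p-\omega q)$. The Schur complement formula therefore gives

$$
\mathbf S^{-1}=m+i\gamma\cdot(p+\Pi_\perp)+\mathbf\Sigma,
$$

with $\Sigma$ as in Eq. (6). Thus Eq. (9) solves the gap equation.

Allowing at most $N$ gluons gives the $N$th iterate of the gap equation, started from $S_f$. The truncated operators $X$ converge strongly, so the iterates converge to Eq. (9). This is the solution studied below. It has positive Hermitian part, and hence $\mathbb S\ge m$ at zero field.

Since $\partial_\mu\mathbf R=-i\mathbf R\gamma_\mu\mathbf R$, we have for every coupling and field

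$$
\|\partial^\alpha\mathbf R\|\le|\alpha|!\;m^{-1-|\alpha|}.\tag{10}
$$

The resolvent is analytic in $m$ for $\operatorname{Re}m>0$. It is also strongly continuous in $p$, $D\ge0$, $\omega\ge0$ and $h>0$. Indeed, $\mathbf H$ is strongly continuous on the common core of states with finitely many gluons and oscillator quanta and bounded momenta, which implies strong continuity of the resolvent [19].

### C. Dressed propagator in a weak magnetic field

Let $R(p)$ be the symbol of $\mathbf R(p)$, and let $R_0(p)$ be the resolvent with $\Pi_\perp$ omitted. The continuity and analyticity just stated hold for $R_0$ as well. Because $\mathbf H$ is linear in $\Pi_\perp$, the star product terminates:

$$
R=R_0+hLR,\qquad L=\tfrac12R_0\,\epsilon_{jk}\gamma_j\partial_k.\tag{11}
$$

Iterating, in the spirit of gauge-invariant magnetic perturbation theory [20], gives

$$
R=\sum_{n<N}h^nL^nR_0+h^NL^NR.
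$$

Appendix A shows that $\|\partial^\alpha R\|\le C_\alpha m^{-1-|\alpha|}$ for $|h|\le m^2$. Each $L$ supplies one resolvent and one derivative. With $S_n=\langle\Omega|L^nR_0|\Omega\rangle$, it follows that

$$
\sup_p\Big\|\partial^\alpha\Big(S-\sum_{n<N}h^nS_n\Big)\Big\|\le\frac{C_{N,\alpha}}{m^{1+|\alpha|}}\Big(\frac{|h|}{m^2}\Big)^N,\qquad |h|\le m^2.\tag{12}
$$

The constants do not depend on the interaction.

By Eq. (1), the coefficients obey linear equations built on the vacuum solution:

$$
\Gamma_0S_n+\Sigma_nS_0=-\sum_{\substack{l+l'+r=n\\ l,l'<n}}\frac{(i/2)^r}{r!}\,\Gamma_l\big(\epsilon_{jk}\overleftarrow\partial_j\overrightarrow\partial_k\big)^rS_{l'}.\tag{13}
$$

Here $\Sigma_n$ is Eq. (6) evaluated on $S_n$. The right-hand side contains momentum derivatives of the dressing functions, which the local inversion omits.

### D. Dressed propagator in a strong magnetic field

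On the range of $P_+$, let $s(p_\parallel)=f_s(p_\parallel^2)-i\gamma\cdot p_\parallel f_v(p_\parallel^2)$ solve

$$
s^{-1}=m+i\gamma\cdot p_\parallel+\frac{2D}{3}\big\langle(\delta_{aa'}-\hat q_a\hat q_{a'})\,\gamma_a\,s(p_\parallel-\omega q_\parallel)\,\gamma_{a'}\big\rangle.\tag{14}
$$

The solution is again the one defined by Eq. (9), now with only longitudinal components kept. This is the dimensional reduction of Ref. [6]. Appendix B controls the contribution of all higher levels and shows that, for $h\ge m^2$,

$$
\sup_p\big\|S(p)-2e^{-p_\perp^2/h}P_+s(p_\parallel)\big\|\le Ch^{-1/2},\tag{15}
$$

where $C$ depends on $m$ and the interaction. The first derivatives of this difference also tend to zero uniformly.

## IV. Analytical results

### A. Weak magnetic field

We insert Eq. (12) into Eqs. (7) and (8). The result is even in $h$, and $\mathbb V_\parallel=\mathbb V_\perp$ at zero field. Hence

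$$
\mathbb V_\parallel-\mathbb V_\perp=v_2h^2+O\Big(\frac{Dh^4}{m^{10}}\Big),\qquad \Delta_M=c_2h^2+O(h^4).\tag{16}
$$

The constant in the first error term is absolute. Here $c_2=\mathbb S_0v_2/\mathbb V_0^2$, where the subscript denotes vacuum values. We take $\mathbb V_0\neq0$, as required for the masses to be defined.

The coefficient $v_2/D$ is an average of vacuum expectation values of products of $R_0$ and Dirac matrices. By dominated convergence, it is continuous in $D\ge0$ and $\omega\ge0$. It is also analytic in $m$. Equation (22) below and dimensional scaling give $m^6v_2/D\to2$ as $m\to\infty$, while $\mathbb V_0\to1$. Thus $v_2$ and $\mathbb V_0$ can vanish only at isolated masses.

Apart from such masses, **the weak-field exponent is exactly 2, for every flavor and coupling**. The values 1.49 and 1.79 cannot be asymptotic exponents of the rainbow equation.

#### 1. Narrow interaction

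Let $\omega\to0$ at fixed $D$ and $m$. This is the strong-coupling limit $D/\omega^2\to\infty$. The vacuum solution has

$$
\mathbb S_0=\frac{m+\sqrt{m^2+8D}}{2},\qquad \mathbb V_0=\frac1{1-y},\qquad y\equiv\frac{D}{\mathbb S_0^2}\in\Big(0,\frac12\Big).\tag{17}
$$

Appendix C solves Eq. (13) through second order, with the result

$$
\boxed{\,c_2=\frac{2\,y^{5/2}\,(1-6y^2-4y^3+4y^4)}{D^{3/2}\,(1-y)^5(1+y)(1+2y)^2}\,}\tag{18}
$$

The quartic decreases on $(0,1/2)$, from $1$ to $-3/4$. Its only zero there, $y_c$, lies between $0.379$ and $0.380$. Since $m=\sqrt D\,(1-2y)/\sqrt y$, we find

$$
c_2<0\quad\Longleftrightarrow\quad m<m_c=\sqrt D\,\frac{1-2y_c}{\sqrt{y_c}}\simeq0.39\sqrt D.\tag{19}
$$

For $D\simeq1\ \text{GeV}^2$, this range includes the up, down and strange quarks. By continuity, Eq. (19) fixes the sign for each $m\ne m_c$ at all sufficiently small $\omega>0$.

We now compare with the local inversion, in units $D=1$. At $\omega=0$ and $p=0$, the equations of Appendix C of Ref. [8] reduce, in their notation, to $\hat B=\hat D=\mathbb S_0$ and

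$$
\hat E=1+y\hat E,\qquad \hat A=1+y\hat C+hy^2\hat E^2\hat A,\qquad \hat C=1+y\hat A-hy^2\hat E^2\hat C.\tag{20}
$$

With $\mathbb V_\parallel=(\hat A+\hat C)/2$ and $\mathbb V_\perp=\hat E$, they give

$$
c_2^{\rm local}=\frac{y^{7/2}}{(1-y)^4(1+y)}.\tag{21}
$$

The inversion of Ref. [9], applied to the same rainbow kernel, multiplies $y\hat E$ in the first equation by $\int_0^\infty d\tau\,e^{-\tau}\operatorname{sech}^2(\tau hy\hat E^2)$. It leaves the other equations unchanged to this order, and so adds $2y^{5/2}/(1-y)^4$ to Eq. (21). Both approximations are positive for every mass.

| Inversion | $c_2$ as $m\to0$ | $c_2$ as $m\to\infty$ |
|---|---|---|
| Local, first order [7,8] | $+\frac23\sqrt2\,D^{-3/2}$ | $D^2/m^7$ |
| Local, unexpanded [9] | $+\frac{14}3\sqrt2\,D^{-3/2}$ | $2D/m^5$ |
| Exact, Eq. (18) | $-\sqrt2\,D^{-3/2}$ | $2D/m^5$ |

The discrepancy for light quarks has a simple origin. As $m\to0$, the square of the vacuum scalar function becomes $2D-4p^2$ near $p=0$. It varies on the same scale as the propagator itself, so its derivatives cannot be neglected.

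#### 2. Weak coupling

For $D\to0$ at fixed $\omega$ and $m$, we insert Eq. (3) into Eq. (8). At fixed $q^2$, the variable $z=q_\parallel^2/q^2$ is uniform on $[0,1]$. The averages of $1-z$ and $(1-z)(2z-1)$ are therefore $1/2$ and $-1/6$.

Let $x=\omega^2q^2/(\omega^2q^2+m^2)$. The two terms of Eq. (3) contribute $4x^2-10x/3$ and $3-5x$ to the difference of the averages, in units of $2h^2/(\omega^2q^2+m^2)^3$. Hence

$$
\lim_{D\to0}\frac{v_2}{D}=\frac29\left\langle\frac{9-25x+12x^2}{(\omega^2q^2+m^2)^3}\right\rangle.\tag{22}
$$

For the Gaussian interaction this becomes

$$
c_2=\frac{2D}{9m\omega^4}\,J\Big(\frac{m^2}{\omega^2}\Big)+o(D),\qquad
J(r)=\int_0^1dx\,x\,(9-25x+12x^2)\,e^{-rx/(1-x)}.\tag{23}
$$

We have $J(0)=-5/6$, while $J>0$ for large $r$. The quadratic changes sign once on $(0,1)$, at a point $x_0$, so $e^{rx_0/(1-x_0)}J(r)$ is strictly increasing. Thus $J$ has exactly one zero $r_c>0$. For each $m^2<r_c\omega^2$, the coefficient $c_2$ is negative at all sufficiently small couplings.

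### B. Strong magnetic field

By Eq. (15), the self-energy converges to Eq. (6) evaluated on $2P_+s(p_\parallel)$. This limit is independent of $p_\perp$. All dressing functions therefore saturate, including the axial-vector and tensor terms, and $\mathbb V_\perp\to1$.

Put $u=\omega^2q_\parallel^2$ and $\phi(u)=uf_v(u)$. Equation (8) becomes

$$
\mathbb V_\parallel^\infty-1=\frac{2D}{3}\big\langle(1+2z)\phi'-zf_v\big\rangle.
$$

An integration by parts in $z$ gives $\langle zf_v\rangle=\langle(1-z)\phi'\rangle$. Consequently,

$$
\begin{gathered}
\mathbb S^\infty=m+2D\langle f_s(u)\rangle,\qquad \mathbb V_\parallel^\infty=1+2D\langle z\,\phi'(u)\rangle,\qquad \mathbb V_\perp^\infty=1,\\
\Delta_\infty\equiv\lim_{h\to\infty}\Delta_M=\mathbb S^\infty\big(1-1/\mathbb V_\parallel^\infty\big).
\end{gathered}\tag{24}
$$

As before, these dressing functions are analytic in $m$ and continuous in $D$ and $\omega$, and $\mathbb V_\parallel^\infty$ can vanish only at isolated masses. **The splitting thus tends to a finite constant.**

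At $\omega=0$, the identity $\gamma_a\gamma_{a'}\gamma_a=0$ removes the vector term from the self-energy in Eq. (14). Then $f_s(0)=1/b_0$ and $f_v(0)=1/b_0^2$, where $b_0=m+D/b_0$. It follows that $M_\parallel\to b_0$ and $M_\perp\to b_0+D/b_0$, so that

$$
\boxed{\,\Delta_\infty=\frac{\sqrt{m^2+4D}-m}{2}>0\,}\tag{25}
$$

As $m\to0$, the limiting ratio $M_\perp/M_\parallel$ tends to 2. In the opposite limit $D\to0$ we have $\phi'\to m^2/(u+m^2)^2$, so $\Delta_\infty$ is positive at small coupling too.

Combining these results with Section IV A, **the mass ordering reverses** in each of two regimes:

1. $0<m<m_c$, with $\omega$ sufficiently small;
2. the Gaussian interaction with $0<m^2<r_c\omega^2$, with $D$ sufficiently small.

In both, $M_\perp<M_\parallel$ for all sufficiently weak nonzero fields, and $M_\perp>M_\parallel$ for all sufficiently strong fields. The vector dressing functions are continuous in $h$ (Appendix A), so they coincide at some intermediate field.

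### C. Heavy quarks at arbitrary field

Set $m=1$, let $D$ and $\omega$ be small, and define $Q(h)=(\mathbb V_\parallel-\mathbb V_\perp)/D$. For $h\ge h_0>0$, the bounds of Appendix A allow us to replace $S$ by $S_f$ in Eq. (8), with error $O(D)$. They also allow us to replace its argument by zero, with error $O(\omega)$. Equation (2) then gives

$$
Q(h)=F(h)+O(D+\omega),\qquad F(x)=\int_0^\infty d\tau\,e^{-\tau}\tanh^2(x\tau),
$$

uniformly for $h\ge h_0$.

For $0<h\le h_0\le1$, both $Q$ and $F$ obey the uniform expansion (16). Therefore

$$
\frac{|Q(h)-F(h)|}{h^2}\le\frac{|Q(h_0)-F(h_0)|}{h_0^2}+Ch_0^2 .
$$

We also have $F(h)\ge F(1)h^2$ for $h\le1$, and $F(h)\ge F(h_0)$ for $h\ge h_0$. Choosing first $h_0$ and then $D$ and $\omega$ small shows that $Q/F\to1$ uniformly in $h$. Finally, $\mathbb S$ and $\mathbb V_{\parallel,\perp}$ equal $1+O(D)$ uniformly. Restoring units, we obtain

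$$
\boxed{\,\Delta_M=\frac Dm\,F\Big(\frac{h}{m^2}\Big)\,[1+o(1)]\,}\qquad\text{as }\frac D{m^2},\ \frac\omega m\to0,\tag{26}
$$

**uniformly for all $h\neq0$**. For sufficiently heavy quarks, therefore, $M_\perp>M_\parallel$ at every field strength. The leading term does not depend on the shape of the interaction, and it decreases with $m$ at fixed $h$.

The local exponent of this curve, for $x>0$, is

$$
\frac{d\ln F}{d\ln x}=\frac{\int_0^\infty d\zeta\,e^{-\zeta/x}\tanh^2\!\zeta\;\dfrac{4\zeta}{\sinh2\zeta}}{\int_0^\infty d\zeta\,e^{-\zeta/x}\tanh^2\!\zeta}.\tag{27}
$$

Its derivative is $x^{-2}$ times the covariance of $\zeta$ with the decreasing function $4\zeta/\sinh2\zeta$, and is therefore negative. The exponent falls strictly from 2 to 0. A fit over a fixed range of fields thus returns an exponent below 2 that approaches 2 with increasing mass. This is the qualitative trend reported in Ref. [8].

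## V. Summary

We have determined the field dependence of the quark mass anisotropy in the rainbow truncation without approximating the inversion of the propagator. At any coupling, the splitting is of second order in weak fields and saturates in strong fields. For heavy quarks, Eq. (26) describes the whole crossover and establishes $M_\perp>M_\parallel$ at all fields.

For light quarks this ordering is not general. In both the narrow-interaction and weak-coupling limits, the longitudinal mass is the larger one in weak fields, and the ordering reverses as the field grows. Equations (18) and (25) give the nonperturbative result in closed form. The comparison with Eq. (21) shows that the local inversion does not control even the sign of the anisotropy.

These results have limits. The masses are the Euclidean, Landau-gauge quantities of Ref. [8]. The error bounds require $m>0$, and chiral values are limits of the coefficients. When the perturbative tail is included, the results hold at fixed cutoff, and saturation is not claimed after the cutoff is removed. Finally, we have not determined the sign of $c_2$ at the intermediate widths $\omega/\sqrt D\simeq0.35$–$0.65$ used in Ref. [8]. Equations (8) and (13) reduce that question to two linear integral equations built on the vacuum solution.

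## Appendix A: Bounds on the Momentum-Space Propagator

We take $h>0$ and convert operator bounds into bounds on symbols, by a variant of the argument of Cordes [21].

Let $\hat n$ be the oscillator number operator. For $\tau>0$, put $x=(\tau-1)/(\tau+1)$ and $w_\tau=(1-x)x^{\hat n}$. This operator has symbol $(2/\tau)e^{-p_\perp^2/\tau h}$ [22] and trace norm $\max(1,1/\tau)$. Hence

$$
\operatorname{Tr}_{\mathfrak o}(w_\tau\mathbf T)=e^{\tau h\nabla_\perp^2/4}\,T.
$$

Integrating against $\tau e^{-\tau}$ gives

$$
T=\int_0^\infty d\tau\,\tau e^{-\tau}\operatorname{Tr}_{\mathfrak o}\Big[w_\tau\big(1-\tfrac h4\nabla_\perp^2\big)^2\mathbf T\Big],\qquad
\|T\|\le2\,\big\|\big(1-\tfrac h4\nabla_\perp^2\big)^2\mathbf T\big\|.\tag{A1}
$$

We apply this to $\partial^\alpha\mathbf R$ and use Eq. (10). The result is $\|\partial^\alpha R\|\le C_\alpha m^{-1-|\alpha|}$ for $h\le m^2$.

Equation (A1) and the strong continuity of $\mathbf R$ also show that $S$ and its derivatives are continuous in $h>0$ and locally bounded uniformly in $p$. The same continuity follows for $\mathbb S$ and $\mathbb V_{\parallel,\perp}$.

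For larger fields we use Schatten norms $\|\cdot\|_r$. The limit $\tau\to0$ gives $T=2\operatorname{Tr}_{\mathfrak o}[(-1)^{\hat n}\mathbf T]$, so that

$$
\|T(p)\|\le2\|\mathbf T(p)\|_1.\tag{A2}
$$

Set $m=1$ and let $h\ge h_0>0$, with $D$ in a bounded range. Then

$$
\|\mathbf S_f\|_3^3\le2+4\sum_{n\ge1}(1+2nh)^{-3/2}\le C.
$$

Each derivative of $\mathbf S_f$ contains a factor $\mathbf S_f$, and so obeys a similar bound. The identity $\mathbf S=\mathbf S_f(1-\mathbf\Sigma\mathbf S)$ and Eq. (10) then give $\|\partial^\alpha\mathbf S\|_3\le C$. By Eq. (6), $\|\partial^\alpha\mathbf\Sigma\|_3\le CD$.

Applying Hölder's inequality to $\mathbf S-\mathbf S_f=-\mathbf S_f\mathbf\Sigma\mathbf S$, and using Eq. (A2), we obtain

$$
\sup_p\|\partial^\alpha(S-S_f)\|\le C_{\alpha,h_0}D,\qquad h\ge h_0.\tag{A3}
$$

The derivatives of $S_f$ are bounded uniformly in $h$ and $p$. Indeed, in Eq. (2) we have $\tau(1-t^2)\le t/h\le\tau$. Each derivative therefore costs at most a factor $C\tau^{1/2}$, and each explicit momentum factor at most $C\tau^{-1/2}$.

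## Appendix B: Reduction to the Lowest Landau Level

Constants in this appendix may depend on $m$ and the interaction, but not on $p$ or on $h\ge m^2$.

For fixed gluon momenta, the kernel of $\gamma\cdot(p+\Pi-\omega K)_\perp$ is a coherent state times the range of $P_+$. Let $\mathcal Q$ project onto these kernels, and let $\mathbf R_f$ be the resolvent at $X=0$. The longitudinal and transverse kinetic terms anticommute, so $\mathcal Q$ commutes with $\mathbf R_f$, and

$$
\|(1-\mathcal Q)\mathbf R_f\|\le(2h)^{-1/2}.
$$

From $\mathbf R=\mathbf R_f(1-iX\mathbf R)=(1-i\mathbf RX)\mathbf R_f$, both $(1-\mathcal Q)\mathbf R$ and $\mathbf R(1-\mathcal Q)$ are $O(h^{-1/2})$.

Let $\mathbf R_L$ be the resolvent of $\mathcal Q\mathbf H\mathcal Q$ on the range of $\mathcal Q$. Then

$$
\mathcal Q\mathbf R\mathcal Q=\mathbf R_L-i\mathbf R_LX(1-\mathcal Q)\mathbf R\mathcal Q,
$$

and hence $\|\mathbf R-\mathbf R_L\|\le Ch^{-1/2}$.

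Each non-empty string has a unique parent, obtained by deleting its newest gluon. We can therefore choose the phases of the coherent states recursively so that each overlap with the parent is positive. This overlap equals $e^{-\omega^2q_\perp^2/4h}$.

In this basis, $\mathcal Q\mathbf H\mathcal Q$ is the longitudinal operator that defines $s$, with each emission vertex multiplied by that overlap. Replacing the overlap by 1 changes the operator by at most $C(\omega^2\langle q^2\rangle/h)^{1/2}$ in norm, because $(1-e^{-x})^2\le x$. Taking the vacuum expectation value, we find

$$
\|\mathbf S-\mathcal Ps\|\le Ch^{-1/2}.\tag{B1}
$$

Here $\mathcal P$ is the rank-two LLL projector, whose symbol is $2e^{-p_\perp^2/h}P_+$.

To pass to symbols, write

$$
\mathbf S-\mathcal Ps=\mathcal P(\mathbf S-\mathcal Ps)-(1-\mathcal P)\mathbf S_f\mathbf\Sigma\mathbf S+(1-\mathcal P)\mathbf S_f.\tag{B2}
$$

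The first term has rank at most two, so its trace norm is $O(h^{-1/2})$ by Eq. (B1). The same holds for the second term by Hölder's inequality, since $\|(1-\mathcal P)\mathbf S_f\|_3^3\le4\sum_{n\ge1}(2nh)^{-3/2}$. Equation (A2) bounds the symbols of both.

The symbol of the last term is Eq. (2) minus the same expression with $t=1$. We use $|e^{-tx}-e^{-x}|\le2(1-t)\le4e^{-2\tau h}$ for $x\ge0$. The longitudinal and transverse parts are then bounded, respectively, by

$$
\frac{C\,(m^2+p_\parallel^2)^{1/2}}{m^2+p_\parallel^2+2h}\qquad\text{and}\qquad\frac{|p_\perp|}{h}\int_0^1dt\,e^{-tp_\perp^2/h}.
$$

Both are $O(h^{-1/2})$, which proves Eq. (15).

The second derivatives of both functions in Eq. (15) are uniformly bounded, by Appendix A and Eq. (10). The inequality $\|\partial f\|_\infty^2\le4\|f\|_\infty\|\partial^2f\|_\infty$ then gives uniform convergence of the first derivatives.

## Appendix C: Explicit Form of the Gap Equation for a Narrow Interaction

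Set $D=1$ and $\omega=0$, so that $\Sigma=\frac12\gamma_\mu S\gamma_\mu$. This map acts as

$$
P_\pm\mapsto1,\qquad P_\pm\gamma_a\mapsto-P_\mp\gamma_a,\qquad\gamma_j\mapsto-\gamma_j,\qquad\gamma_a\gamma_j\mapsto0.
$$

Iteration from the free propagator therefore preserves the form

$$
\mathbf\Gamma=b(\Pi_\perp^2)+i\gamma\cdot p_\parallel\sum_\pm P_\pm A_\pm(\Pi_\perp^2)+i\gamma\cdot\Pi_\perp\,E\big((\gamma\cdot\Pi_\perp)^2\big).\tag{C1}
$$

We have set the transverse shift $p_\perp$ to zero. The functions also depend on $p_\parallel^2$, and we need them only at $p_\parallel=0$.

On the level $\xi=2nh$, spin $\pm$ has $\Pi_\perp^2=\xi\pm h$. Define

$$
Y(\xi)^{-1}=b(\xi+h)\,b(\xi-h)+\xi E(\xi)^2.
$$

To first order in $p_\parallel$, the spin-diagonal blocks of $\mathbf S$ are

$$
Y\,b(\xi\mp h)-i\gamma\cdot p_\parallel\,Y^2\big[b(\xi\mp h)^2A_\pm(\xi\pm h)+\xi E^2A_\mp(\xi\mp h)\big].
$$

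The off-diagonal part is $-i\gamma\cdot\Pi_\perp EY$, plus terms of the type $\gamma_a\gamma_j$. The gap equation becomes

$$
\begin{aligned}
b(\xi)&=m+b(\xi-2h)Y(\xi-h)+b(\xi+2h)Y(\xi+h),\\
E&=1+EY,\\
A_\mp(\xi\pm h)&=1+Y^2\big[b(\xi\mp h)^2A_\pm(\xi\pm h)+\xi E^2A_\mp(\xi\mp h)\big],
\end{aligned}\tag{C2}
$$

where omitted arguments equal $\xi$.

We need these relations as power series in $h$. With $\xi=p_\perp^2$, the symbols of $f(\Pi_\perp^2)$ and $\gamma\cdot\Pi_\perp f((\gamma\cdot\Pi_\perp)^2)$ are

$$
f-h^2\big(\tfrac12f''+\tfrac13\xi f'''\big)+O(h^4),\qquad
\gamma\cdot p_\perp\big[f-h^2\big(f''+\tfrac13\xi f'''\big)+O(h^4)\big].\tag{C3}
$$

This follows by reading off the case $f=e^{-\tau\xi}$ from the integrand of Eq. (2).

At each order in $h$, these maps are differential operators, and their leading term is the identity. They can therefore be inverted order by order on smooth radial symbols. The multiplication rules used for the block inversion hold for polynomials. At each order they are identities between differential expressions, so they hold for all smooth functions. By Eqs. (1) and (12), the expansion coefficients of the true solution thus satisfy Eq. (C2) as power series, for $\xi\ge0$.

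The functions $b$, $E$ and $Y$ are even in $h$. Write $A_\mp=V\pm hW$, with $V$ and $W$ even, and put $Z=b^2$.

**Zeroth order.** We find

$$
b=\frac m{1-2Y},\qquad V=E=\frac1{1-Y},\qquad\frac1Y=Z+\xi E^2.
$$

At $\xi=0$ the positive root gives Eq. (17), with $Y=y$. Differentiating at $\xi=0$ and putting $\kappa=y^2E^2/(1+2y)$, we obtain

$$
Y'=-(1-2y)\kappa,\qquad y^2Z'=-4y\kappa,\qquad E'=E^2Y'.\tag{C4}
$$

**First order.** The last line of Eq. (C2) reads

$$
E'+W=Y^2\big[-Z'E+(Z-\xi E^2)(E'-W)\big].
$$

Substituting $Z=1/Y-\xi E^2$ and $E'(1-Y)=EY'$ gives

$$
W=\frac{Y^2E^3}{1+Y-2\xi Y^2E^2}.
$$

At $\xi=0$, therefore,

$$
W=\frac{(1+2y)E\kappa}{1+y},\qquad
\frac{W'}W=Y'\Big(\frac2y+3E-\frac1{1+y}\Big)+\frac{2(1+2y)\kappa}{1+y}.\tag{C5}
$$

**Second order.** Only $\xi=0$ is needed. There

$$
\frac1Y=Z+\frac{h^2}2\big(Z''-yZ'^2\big)+O(h^4),
$$

and $E(1-Y)=1$ holds to all orders. Put $V=E+h^2V_2+O(h^4)$, where $E$ includes its own corrections. The even part of the last line of Eq. (C2) gives

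$$
(1-y)V_2=-\tfrac12(1-y)E''-(1+y)W'+\tfrac12y^3EZ'^2-y^2Z'(E'-W).\tag{C6}
$$

By Eq. (C3), $\mathbb V_\parallel=V-\frac12h^2E''$ and $\mathbb V_\perp=E-h^2E''$ through this order. Thus $v_2=V_2+\frac12E''$, and $E''$ cancels. Inserting Eqs. (C4) and (C5) yields

$$
\frac{v_2}{E^2\kappa^2}=\frac2y+\frac{(1-2y)(3+2y)}{1-y}-\frac{3(1+2y)^2}{1+y}
=\frac{2(1-6y^2-4y^3+4y^4)}{y(1-y^2)}.\tag{C7}
$$

Since $c_2=y^{-1/2}v_2/E^2$, Eq. (18) follows on restoring $D$. As a check, small $y$ gives $v_2\to2D/m^6$, in agreement with Eqs. (22) and (26).

## References

[1] V. A. Miransky and I. A. Shovkovy, Phys. Rep. **576**, 1 (2015).

[2] K. Hattori, K. Itakura and S. Ozaki, Prog. Part. Nucl. Phys. **133**, 104068 (2023).

[3] V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, Nucl. Phys. B **563**, 361 (1999).

[4] G. Endrődi, Prog. Part. Nucl. Phys. **141**, 104153 (2025).

[5] N. Mueller, J. A. Bonnet and C. S. Fischer, Phys. Rev. D **89**, 094023 (2014).

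[6] T. Kojo and N. Su, Phys. Lett. B **720**, 192 (2013).

[7] P. Watson and H. Reinhardt, Phys. Rev. D **89**, 045008 (2014).

[8] M. Ding, F. Gao and S. M. Schmidt, arXiv:2504.14504.

[9] F. Gao, K. Huang, Y. Lu and Y. Liu, arXiv:2606.23736.

[10] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chap. 4.

[11] J. Schwinger, Phys. Rev. **82**, 664 (1951).

[12] T.-K. Chyi *et al.*, Phys. Rev. D **62**, 105014 (2000).

[13] S.-x. Qin, L. Chang, Y.-x. Liu, C. D. Roberts and D. J. Wilson, Phys. Rev. C **84**, 042202 (2011).

[14] H. J. Munczek and A. M. Nemirovsky, Phys. Rev. D **28**, 181 (1983).

[15] L. Accardi *et al.*, arXiv:hep-th/9502092.

[16] P. Neu and R. Speicher, J. Stat. Phys. **80**, 1279 (1995).

[17] J. W. Helton, R. Rashidi Far and R. Speicher, Int. Math. Res. Not. **2007**, rnm086.

[18] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

[19] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Theorem VIII.25.

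[20] G. Nenciu, J. Math. Phys. **43**, 1273 (2002).

[21] H. O. Cordes, J. Funct. Anal. **18**, 115 (1975).

[22] K. E. Cahill and R. J. Glauber, Phys. Rev. **177**, 1857 (1969).
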